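\documentclass[10pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\mb}[1]{\mathbf{#1}}
\newcommand{\bg}{\boldsymbol{\gamma}}
\newcommand{\bGa}{\boldsymbol{\Gamma}}
\newcommand{\bSi}{\boldsymbol{\Sigma}}
\newcommand{\bTh}{\boldsymbol{\Theta}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Exact Performance Analysis for Covariance Based Massive Random Access with Finitely Many Antennas}
\author{Claude}
\date{Autonomous unpublished manuscript}
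\maketitle

\begin{abstract}
This paper studies device activity detection at a base station (BS) with $M$ antennas, when $K$ out of $N$ devices transmit Gaussian signature sequences of length $L$. The covariance based detector solves a nonconvex maximum likelihood estimation (MLE) problem, whose error distribution has been characterized in the limit $M\to\infty$. We determine the exact performance of its global solution for fixed $M$, as $N$, $K$, and $L$ grow in proportion. The estimator decouples into scalar energy detectors. Its probabilities of missed detection and false alarm are Gamma tails, with an effective noise level given by three scalar equations. This holds for every $M\ge1$ under a stability condition on a function of two real variables. We prove that the condition is satisfied once $M$ is polylogarithmic in $N/L$ and the received power, which includes the overloaded case $K>L$. As a consequence, the MLE, which knows neither the number of active devices nor their gains, needs only a bounded number of extra antennas to match the best possible detector, however small the target error probability. Finally, we show that a message passing algorithm minimizes the nonconvex objective globally, to any fixed accuracy, in $O(NLM)$ operations.
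\end{abstract}

\section{Introduction}

In massive machine-type communications, a base station (BS) serves a large population of devices, of which only a few have data to send at any time. Grant-free random access gives each of the $N$ devices a non-orthogonal signature sequence of length $L$. The $K$ active devices transmit together, and the BS must identify them from the signals at its $M$ antennas.

There are two standard ways to do so. Approximate message passing (AMP) estimates the channels of all devices, using a prior on their activities and gains. Its performance is known exactly for every fixed $M$ when $N$, $K$, and $L$ are large \cite{Liu}. The covariance approach \cite{Fengler} estimates only the received powers, by maximum likelihood estimation (MLE). It needs no prior and works well even when $K>L$. It is much harder to analyze, because the likelihood is nonconvex and couples all devices through a determinant.

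Chen, Sohrabi, Liu, and Yu \cite{Chen} asked how many devices the MLE can identify and how its error is distributed. They answered both questions for $M\to\infty$ with $N$, $K$, and $L$ fixed. Consistency is then decided by a linear program, and the limiting error is described by a random quadratic program in $N$ variables. A BS, however, usually has far fewer antennas than there are devices. This paper addresses the two questions in that situation: \emph{with a given number of antennas, what exactly are the error probabilities of the MLE, and how far are they from the best possible?}

We fix $M$ and let $N$, $K$, and $L$ grow in proportion. This is the natural scaling at fixed $M$, since every detector degenerates to guessing as $K/L$ grows (Section~\ref{sec.opt}). It is also the scaling in which AMP is analyzed.

\subsection{Related Work}

Fengler \emph{et al.} \cite{Fengler} proved order-wise scaling laws for nonnegative least squares and for an MLE restricted to known gains. Luo \emph{et al.} \cite{Luo} computed the $M=\infty$ phase transition of \cite{Chen} under a universality conjecture. Zarucha, Jung, and Caire \cite{Zarucha} gave robustness bounds for the unrestricted MLE. These results do not determine the error probabilities at a given $M$.

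The same likelihood underlies sparse Bayesian learning (SBL) \cite{Tipping,Wipf}. The work closest in subject to ours is the leave-one-out analysis of classical SBL with Gaussian matrices by Xiao and Slock \cite{Xiao}. It concerns stationary points and allows several stationary branches. We identify the global optimum and treat general $M$. We claim no priority for a scalar description of stationary points at $M=1$. Message passing has been used to implement SBL in \cite{AlShoukairi}, and with James--Stein denoisers in \cite{DJM}.

The work closest in method is that of Vilucchio \emph{et al.} \cite{Vilucchio}. For separable nonconvex problems with one response, they match Gordon's lower bound \cite{Gordon} with an AMP upper bound, under a stability assumption of the kind used by Bolthausen \cite{Bolthausen}. We follow this plan, but our objective is not separable and our unknown is a matrix. Matrix versions of Gordon's inequality for nonconvex problems are studied in \cite{MatrixGordon}. We prove the version that we need and do not count it among our contributions. Its proof uses the fact, due to Panchenko \cite{PanchenkoVec} (see also \cite{Mourrat}), that the Ghirlanda--Guerra identities make overlap matrices symmetric, and it adapts the argument for Talagrand's positivity principle \cite{PanchenkoBook}.

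\subsection{Main Contributions}

\begin{itemize}
\item Under a scalar stability condition, we find the limiting joint distribution of the true and estimated powers for the global solution of the unrestricted MLE, for any $M\ge1$ (Theorem~\ref{th.main}). This gives the error probabilities in closed form. Two observations make the analysis possible. The log-determinant is separable, up to one scalar parameter, \emph{uniformly} over all candidate powers. Also, a Gamma--Dirichlet decomposition reduces the $M\times M$ error covariance to a scalar at no loss.
\item We prove the condition whenever $M$ is polylogarithmic in $N/L$ and the received power (Theorem~\ref{th.suff}). At fixed activity probability and gain, this covers loads $K/L$ up to $\exp(cM^{1/3})$, whereas detection is possible only up to order $\sqrt M$.
\item We show that the MLE with $M+O(1)$ antennas is at least as good as any detector with $M$ antennas, and we find the exact constant in the law $K\propto L\sqrt M$ (Theorem~\ref{th.opt}).
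\item We show that an AMP iteration attains the global minimum of the nonconvex objective to any fixed accuracy (Theorem~\ref{th.amp}).
\end{itemize}

\subsection{Paper Organization and Notation}

Sections~\ref{sec.model} and~\ref{sec.mle} describe the model and the detector. Section~\ref{sec.main} contains the exact analysis. Section~\ref{sec.opt} compares the MLE with the optimal detector, and Section~\ref{sec.amp} treats computation. Section~\ref{sec.conc} concludes. Proofs are in the Appendix.

Boldface letters are vectors and matrices, $(\cdot)^H$ is the conjugate transpose, and $\|\cdot\|$ is the Euclidean or Frobenius norm. Logarithms are natural. An event holds with high probability (w.h.p.) if its probability tends to one as $L\to\infty$. Convergence in probability is written $\overset{P}{\to}$.

\section{System Model}\label{sec.model}

The BS receives
\begin{equation}
\mb Y=\mb S\mb X+\mb W\in\mathbb C^{L\times M}.
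\end{equation}
The signature matrix $\mb S=[\mb s_1,\ldots,\mb s_N]$ has i.i.d.\ $\mathcal{CN}(0,1/L)$ entries and is known at the BS. The noise $\mb W$ has i.i.d.\ $\mathcal{CN}(0,1)$ entries. Device $n$ has received power $\gamma_n^0\ge0$, which is zero exactly when it is inactive. Given the powers, the rows $\mb x_n\sim\mathcal{CN}(\mb 0,\gamma_n^0\mb I)$ of $\mb X$ are independent. The matrices $\mb S$, $\mb W$, and the pair $(\bg^0,\mb X)$ are independent. This is the Rayleigh fading model of \cite{Chen} with Gaussian sequences, scaled so that $\gamma^0_n$ is the signal-to-noise ratio over the whole sequence.

The $\gamma_n^0$ are i.i.d.\ copies of a bounded random variable $\gamma^0$. Its law and $M$ are fixed, while $L\to\infty$ and $N/L\to\beta\in(0,\infty)$. The load is then $K/L\to\beta\,\Prob(\gamma^0>0)$, and the received power per entry of $\mb Y$ tends to
\begin{equation}
\Lambda\triangleq1+\beta\E\gamma^0 .
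\end{equation}

\section{Covariance Based Device Activity Detection}\label{sec.mle}

For $\bg\ge\mb 0$, let $\bGa=\operatorname{diag}(\bg)$ and $\bSi_{\bg}=\mb I+\mb S\bGa\mb S^H$. The MLE minimizes
\begin{equation}\label{eq.F}
F(\bg)\triangleq\frac1L\log\det\bSi_{\bg}+\frac1{LM}\tr\big(\mb Y^H\bSi_{\bg}^{-1}\mb Y\big)
\end{equation}
over all $\bg\ge\mb 0$. Device $n$ is declared active if $\hat\gamma_n\ge l_{th}$, where $l_{th}>0$ is a threshold. We call $\hat{\bg}$ an \emph{asymptotic MLE} if $F(\hat{\bg})-\min F\overset{P}{\to}0$. Every choice of global minimizer is one.

The associated channel estimate is $\hat{\mb X}(\bg)=\bGa\mb S^H\bSi_{\bg}^{-1}\mb Y$. It attains the minimum in the standard identity
\begin{equation}\label{eq.ridge}
\tr\big(\mb Y^H\bSi_{\bg}^{-1}\mb Y\big)=\min_{\mb X'}\Big\{\|\mb Y-\mb S\mb X'\|^2+\sum_n\frac{\|\mb x_n'\|^2}{\gamma_n}\Big\},
\end{equation}
where $\gamma_n=0$ forces $\mb x'_n=\mb 0$ and contributes zero.

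\section{Asymptotic Performance Analysis via a Scalar Potential}\label{sec.main}

\subsection{Separability of the Log-Determinant}

Let $c(\tau)\triangleq\log\tau+1/\tau-1\ge0$. For a fixed $\bg$, the following limit is the classical Shannon transform \cite{Tulino}. The point is that it also holds for powers chosen after seeing $\mb S$.

\begin{lemma}\label{lem.det}
For every $T<\infty$,
\begin{equation}
\sup_{\bg\in[0,T]^N}\Big|\frac1L\log\det\bSi_{\bg}-\min_{\tau\ge1}\Big\{c(\tau)+\frac1L\sum_n\log\Big(1+\frac{\gamma_n}\tau\Big)\Big\}\Big|\overset{P}{\to}0 .
\end{equation}
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app.det}.
\end{IEEEproof}

\subsection{The Potential and the State Equations}

Let $G$ be the average of $M$ independent unit exponential variables, independent of $\gamma^0$. For $\tau,q,\theta>0$, put $\rho=(\gamma^0+q)G$ and define
\begin{align}
\cP(\tau,q,\theta)&\triangleq\beta\,\E\min_{\gamma\ge0}\Big\{\frac{\rho}{\gamma+\theta}+\log\Big(1+\frac\gamma\tau\Big)\Big\}+c(\tau)+\frac{(1-\beta)q+1}{\theta}-\frac q{\theta^2},\label{eq.P}\\
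\Phi(\tau,q)&\triangleq\max_{\theta>0}\cP(\tau,q,\theta).
\end{align}
The variable $\rho$ is the energy $\|\mb r\|^2/M$ observed in the single-device channel
\begin{equation}\label{eq.scalar}
\mb r=\mb x+\sqrt q\,\mb h,\qquad \mb x\sim\mathcal{CN}(\mb 0,\gamma^0\mb I_M),\quad\mb h\sim\mathcal{CN}(\mb 0,\mb I_M).
\end{equation}
Let $\psi=\psi(\rho)$ be the minimizer in \eqref{eq.P}, and set
\begin{equation}
a=\frac{\psi}{\psi+\theta},\qquad \ell=\frac{\psi}{\psi+\tau},\qquad \eta(\mb r)=a\,\mb r .
\end{equation}
If $\theta<2\tau$, then
\begin{equation}\label{eq.psi}
\psi(\rho)=\Big(\frac\rho2-\theta+\sqrt{\frac{\rho^2}4-\rho(\theta-\tau)}\Big)\ \text{ for }\rho>\frac{\theta^2}\tau,\qquad\psi(\rho)=0\ \text{ otherwise},
\end{equation}
and we also define
\begin{equation}
b=\frac{\psi+2\tau}{\psi+2\tau-\theta}\,\mb 1\{\psi>0\},\qquad
\cA=\beta\,\E\Big[\Big(1-\frac1{2M}\Big)a^2+\frac{b^2}{2M}\Big].
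\end{equation}

\begin{lemma}\label{lem.pot}
The maximizer $\theta(\tau,q)$ is unique and continuous. The function $\Phi$ is continuously differentiable and has compact sublevel sets in $(0,\infty)^2$. Its critical points, with $\theta=\theta(\tau,q)$, are exactly the solutions of the \emph{state equations}
\begin{subequations}\label{eq.state}
\begin{align}
1&=1/\tau+\beta\E[\ell],\label{eq.s1}\\
1&=1/\theta+\beta\E[Ga],\label{eq.s2}\\
q&=1+\beta\E\big[G\big(qa^2+\gamma^0(1-a)^2\big)\big].\label{eq.s3}
\end{align}
\end{subequations}
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app.pot}.
\end{IEEEproof}

\begin{definition}
The system is \emph{stable} if $\Phi$ has a unique minimizer $(\tau,q)$, and $\theta<2\tau$ and $\cA<1$ hold there.
\end{definition}

\subsection{Distribution of the Estimate}

\begin{theorem}\label{th.main}
Let $M\ge1$. For every $\eps>0$, w.h.p.\ $\min F\ge\min\Phi-\eps$. If the system is stable, then $\min F\overset{P}{\to}\min\Phi$, and every asymptotic MLE satisfies
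\begin{align}
\frac1N\sum_{n=1}^N\varphi(\gamma_n^0,\hat\gamma_n)&\overset{P}{\to}\E\,\varphi\big(\gamma^0,\psi((\gamma^0+q)G)\big),\label{eq.law}\\
\frac1{NM}\|\hat{\mb X}(\hat{\bg})-\mb X\|^2&\overset{P}{\to}\frac{q-1}\beta .\label{eq.mse}
\end{align}
Here $(\tau,q)$ is the minimizer of $\Phi$, and $\varphi$ is any bounded Borel function that is continuous in its second argument.
\end{theorem}
\begin{IEEEproof}
See Appendices~\ref{app.comp}--\ref{app.main}.
\end{IEEEproof}

Since $\psi(\rho)\ge l_{th}$ exactly when $\rho\ge\rho_{th}\triangleq(l_{th}+\theta)^2/(l_{th}+\tau)$, the rates of false alarm and missed detection converge to
\begin{equation}\label{eq.roc}
P_{FA}=\bar G\Big(\frac{\rho_{th}}q\Big),\qquad
P_{MD}=1-\E\Big[\bar G\Big(\frac{\rho_{th}}{\gamma^0+q}\Big)\,\Big|\,\gamma^0>0\Big],\qquad
\bar G(x)\triangleq e^{-Mx}\sum_{j=0}^{M-1}\frac{(Mx)^j}{j!}.
\end{equation}
Thus the MLE behaves as an energy detector in the channel \eqref{eq.scalar}. The formulas have the same form as those for AMP in \cite{Liu}, with a different noise level. For inactive devices, the limiting law has an atom at zero, as was observed in \cite{Chen}. Its mass is $1-\bar G(\theta^2/(\tau q))$.

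\subsection{A Sufficient Condition for Stability}

\begin{theorem}\label{th.suff}
There are absolute constants $C$ and $\beta_0>0$ with the following property. If
\begin{equation}\label{eq.cond}
M\ge C\log^2(2\Lambda)\,\log\big((2+\beta)\Lambda\big),
\end{equation}
or if $\beta\le\beta_0$ and $M\ge1$, then \eqref{eq.state} has exactly one solution and the system is stable.
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app.suff}.
\end{IEEEproof}

Under \eqref{eq.cond}, therefore, \eqref{eq.law}--\eqref{eq.roc} hold with no further hypothesis. Neither sparsity nor $K<L$ is needed, and the gains enter the condition only through $\log\Lambda$.

\section{Comparison with the Optimal Detector}\label{sec.opt}

Let $\tau^0$ be the solution of the Tse--Hanly equation \cite{Tse},
\begin{equation}\label{eq.TH}
1=\frac1{\tau^0}+\beta\,\E\frac{\gamma^0}{\gamma^0+\tau^0}.
\end{equation}
Suppose that a genie reveals the powers of all devices except $n$, and let $\bSi_{-n}$ be the covariance due to those devices and the noise. With $\tau_n=1/(\mb s_n^H\bSi_{-n}^{-1}\mb s_n)$, the vector
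\begin{equation}\label{eq.genie}
\tau_n\mb s_n^H\bSi_{-n}^{-1}\mb Y\sim\mathcal{CN}\big(\mb 0,(\gamma^0_n+\tau_n)\mb I\big)
\end{equation}
is a sufficient statistic for $\gamma_n^0$, and $\tau_n\overset{P}{\to}\tau^0$ \cite{Tse}. Hence no detector does asymptotically better than the optimal test in \eqref{eq.scalar} with $q=\tau^0$. The MLE comes very close to this bound.

\begin{theorem}\label{th.opt}
Let $q_M$ be the value of $q$ in Theorem~\ref{th.main} for $M$ antennas.
\begin{enumerate}
\item For fixed $\beta$ and law of $\gamma^0$, we have $0\le q_M-\tau^0=O(1/M)$ as $M\to\infty$.
\item Let $\gamma^0$ equal $g>0$ with probability $p\in(0,1)$, and zero otherwise. There is an integer $k=k(\beta,p,g)$ such that, for \emph{every} $M\ge1$, the MLE with $M+k$ antennas and a suitable threshold has limiting $P_{FA}+P_{MD}$ no larger than that of any detector with $M$ antennas, even one aided by the genie.
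\item For the same law, fix $p$ and $g$, and let $M\to\infty$ with load $\beta p=c_0\sqrt M$. For every sufficiently small $\alpha>0$, there are thresholds for which the MLE has
\[
P_{FA}\to\alpha,\qquad P_{MD}\to\mathsf Q\big(1/c_0-\mathsf Q^{-1}(\alpha)\big),
\]
where $\mathsf Q$ is the standard Gaussian tail. No detector with $P_{FA}\to\alpha$ does better.
\end{enumerate}
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app.opt}.
\end{IEEEproof}

In part 3, the limit $L\to\infty$ is taken first. It says that the number of devices identifiable at small target error probabilities is
\begin{equation}
K=(1+o(1))\,\frac{L\sqrt M}{\mathsf Q^{-1}(P_{FA})+\mathsf Q^{-1}(P_{MD})},
\end{equation}
for the MLE and for the optimal detector alike.

\section{Global Minimization by Message Passing}\label{sec.amp}

Let $(\tau,q,\theta)$ solve \eqref{eq.state} with $\theta<2\tau$. Starting from $\mb Z^{(-1)}=\mb 0$ and some $\mb X^{(0)}$, consider
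\begin{equation}\label{eq.amp}
\mb Z^{(t)}=\mb Y-\mb S\mb X^{(t)}+\kappa_{t-1}\mb Z^{(t-1)},\qquad
\mb R^{(t)}=\mb X^{(t)}+\mb S^H\mb Z^{(t)},\qquad
\mb X^{(t+1)}=\eta_t(\mb R^{(t)}).
\end{equation}
The denoiser $\eta_t(\mb r)=\sqrt{q_t/q}\;\eta(\sqrt{q/q_t}\,\mb r)$ acts on rows. With $\mb x,\mb h$ as in \eqref{eq.scalar} and the divergence taken in $\mathbb R^{2M}$, the scalars are
\begin{equation}\label{eq.se}
q_{t+1}=1+\frac\beta M\E\|\eta_t(\mb x+\sqrt{q_t}\mb h)-\mb x\|^2,\qquad
\kappa_t=\frac{\beta}{2M}\E\operatorname{div}\eta_t(\mb x+\sqrt{q_t}\mb h).
\end{equation}
The output after $t$ steps is $\gamma_n^{(t)}=\psi(\|\mb r_n^{(t)}\|^2/M)$.

\begin{theorem}\label{th.amp}
Assume \eqref{eq.cond}, and take $\mb X^{(0)}=\mb 0$ and $q_0=\Lambda$. For every $\eps>0$ there is a $t$, independent of $L$, such that w.h.p.\ $F(\bg^{(t)})\le\min F+\eps$.
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app.amp}.
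\end{IEEEproof}

A step of \eqref{eq.amp} costs $O(NLM)$ operations, against $O(NL^2)$ for a pass of coordinate descent. Its scalar parameters depend on the law of $\gamma^0$, although the MLE itself does not.

\section{Conclusion}\label{sec.conc}

This paper determines the error distribution of the covariance based MLE with a fixed number of antennas. In large stable systems, the estimator reduces to scalar energy detectors. Stability holds once $M$ is polylogarithmic in $N/L$ and the received power. In that range the objective can also be minimized efficiently, and the MLE is within a bounded number of antennas of the optimal detector.

Some questions remain open. When stability fails, we prove only the lower bound on $\min F$. The constant in \eqref{eq.cond} is not computed, so for a specific small $M$ stability should be checked from $\Phi$. The results concern global and nearly global minimizers, not arbitrary stationary points. Finally, the sequences are Gaussian, and the regime in which $N$ and $M$ are of order $L^2$ is not covered.

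\appendix

\subsection{Proof of Lemma~\ref{lem.det}}\label{app.det}

Fix $\bg\in[0,T]^N$. The gradient of $\log\det\bSi_{\bg}$ in $\mb S$ is $2\bSi_{\bg}^{-1}\mb S\bGa$. It has rank at most $L$ and operator norm at most $\sqrt T$. Hence $\log\det\bSi_{\bg}$ is a $\sqrt T$-Lipschitz function of the standard Gaussian matrix $\sqrt L\mb S$, and it deviates from its mean by $\eps L$ with probability at most $2e^{-\eps^2L^2/T}$. A union bound covers a grid of mesh $\eps$ in $[0,T]^N$, which has $e^{O(L)}$ points. Rounding $\bg$ to the grid changes the log-determinant by at most $\eps\|\mb S\|^2$, which is $O(\eps L)$ w.h.p.

It remains to identify the mean. Suppose that the empirical law of $\bg$ converges to the law of a variable $\gamma$. By \cite[Th.~2.39]{Tulino}, $L^{-1}\log\det\bSi_{\bg}\to c(\tau)+\beta\E\log(1+\gamma/\tau)$, where $1=1/\tau+\beta\E[\gamma/(\gamma+\tau)]$. Differentiation shows that this $\tau$ minimizes the expression. The convergence of the means is uniform in $\bg$, since every sequence of laws on $[0,T]$ has a convergent subsequence.

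\subsection{Proof of Lemma~\ref{lem.pot}}\label{app.pot}

The minimum in \eqref{eq.P} is concave in $\rho$, with supergradient $1/(\psi+\theta)$. Therefore $\psi$ is nondecreasing in $\rho$ and is unique except at countably many $\rho$. The optimality condition reads
\begin{equation}\label{eq.foc}
\rho\le\frac{(\psi+\theta)^2}{\psi+\tau},\ \text{ with equality if }\psi>0;\qquad\text{hence}\quad\rho\,a(1-a)=\theta\ell .
\end{equation}
By the envelope theorem and dominated convergence, $\cP$ is continuously differentiable, and
\begin{equation}\label{eq.grad}
\begin{gathered}
\tau\,\partial_\tau\cP=1-1/\tau-\beta\E\ell,\qquad
\theta\,\partial_q\cP=1-1/\theta-\beta\E[Ga],\\
-\theta^2\partial_\theta\cP=\beta\E[\rho(1-a)^2]+(1-\beta)q+1-2q/\theta .
\end{gathered}
\end{equation}
Given \eqref{eq.s2}, expanding the square shows that $\partial_\theta\cP=0$ is the same as \eqref{eq.s3}.

As a function of $u=1/\theta$, $\cP$ is strictly concave, because $\rho u/(1+\gamma u)$ is concave. Its slope at $u=0$ is $\Lambda+q>0$, and it tends to $-\infty$ as $u\to\infty$. Thus $\theta(\tau,q)$ is unique and continuous, and $\nabla\Phi=(\partial_\tau\cP,\partial_q\cP)$.

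Letting $\theta\to\infty$ gives $\Phi\ge c(\tau)$, which confines $\tau$ to a compact set on each sublevel set. The choice $\theta=\sqrt q$ shows that $\Phi\to\infty$ as $q\to0$. As $q\to\infty$, take $\theta=q/j$ with $j$ fixed. The minimum in \eqref{eq.P} tends to $jG$, so Fatou's lemma gives $\liminf\Phi\ge j$ for every $j$. This proves the lemma.

We record some facts for the case $\theta<2\tau$. The map $\gamma\mapsto(\gamma+\theta)^2/(\gamma+\tau)$ then has derivative at least $1-(\theta/\tau-1)^2>0$. This gives \eqref{eq.psi} and shows that $\psi$ is Lipschitz. Differentiating \eqref{eq.foc} gives $a+2\rho\,da/d\rho=b$. So $\eta$ is Lipschitz, and its real Jacobian is symmetric, with eigenvalues $a$ ($2M-1$ times) and $b$ (once). Gaussian integration by parts, and conditioning on $\mb r$, give respectively
\begin{equation}\label{eq.stein}
\E[Ga]=\E\Big[a+\frac{b-a}{2M}\Big]=\frac{\E\operatorname{div}\eta(\mb r)}{2M},\qquad
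\frac{\E\|\eta(\mb r)-\mb x\|^2}M=\E\big[G\big(qa^2+\gamma^0(1-a)^2\big)\big].
\end{equation}

\subsection{A Gaussian Comparison Lemma}\label{app.comp}

\begin{lemma}\label{lem.comp}
Fix commuting positive definite $M\times M$ matrices $\mb Q,\mb V$, and let $N'=O(L)$. Let $\mb A\in\mathbb C^{L\times N'}$ have i.i.d.\ $\mathcal{CN}(0,1/L)$ entries, and let $\mb H\in\mathbb C^{N'\times M}$ have i.i.d.\ $\mathcal{CN}(0,1)$ entries. Let $\cT$ be a nonempty deterministic set of $N'\times M$ matrices with $\mb D^H\mb D=L\mb Q$, and let $e:\cT\to\mathbb R$ be bounded below. For every $\eps>0$, with probability tending to one uniformly in $(\cT,e)$,
\[
\inf_{\mb D\in\cT}\big\{\|\mb A\mb D\|^2+e(\mb D)\big\}\ge L\tr(2\mb Q^{1/2}\mb V-\mb V^2)+\E\inf_{\mb D\in\cT}\big\{e(\mb D)-2\re\tr(\mb V\mb H^H\mb D)\big\}-\eps L .
\]
\end{lemma}

\begin{IEEEproof}
Split $\cT$ into $e^{O(L)}$ cells of diameter $\eps\sqrt L$, and keep a near-minimizer of $e$ in each. This changes both sides by $O(\eps L)$ w.h.p., so we may assume that $\log|\cT|=O(L)$. Let
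\[
\mathcal N(\mb Z)=\max_{\mb U^H\mb U=L\mb V^2}2\re\tr(\mb U^H\mb Z)=2\sqrt L\,\|\mb Z\mb V\|_*,
\]
where $\|\cdot\|_*$ is the nuclear norm. Then $\|\mb Z\|^2\ge\mathcal N(\mb Z)-L\tr\mb V^2$.

\emph{Step 1: Interpolation.} Take $\mb A$, $\mb H$, and a standard Gaussian $\mb B\in\mathbb C^{L\times M}$ to be independent. For $t\in[0,1]$, let
\[
E_t(\mb D)=\mathcal N\big(\sqrt t\,\mb A\mb D+\sqrt{1-t}\,\mb B\mb Q^{1/2}\big)-2\sqrt{1-t}\,\re\tr(\mb V\mb H^H\mb D)+e(\mb D).
\]
We have $\E\,\mathcal N(\mb B\mb Q^{1/2})=2L\tr(\mb Q^{1/2}\mb V)+o(L)$. By Gaussian concentration, $\min E_1$ fluctuates by $O(\sqrt L)$. It therefore suffices to prove
\begin{equation}\label{eq.goal}
\E\min E_1\ge\E\min E_0-o(L).
\end{equation}

Write $\mb O=\mb D^H\mb D'/L$ and $o_{\mb v}=\mb v^H\mb O\mb v/\mb v^H\mb Q\mb v$. Here $\mb v$ ranges over the vectors $\mb e_i$, $\mb e_i+\mb e_j$, $\mb e_i+\sqrt{-1}\,\mb e_j$, so that the numbers $\im o_{\mb v}$ determine $\mb O-\mb O^H$ linearly. Enumerate the kernels $o_{\mb v}^i\bar o_{\mb v}^j$, $i+j\ge1$, as $K_1,K_2,\ldots$. They are positive semidefinite with unit diagonal. Let $w_k$ be independent circular Gaussian processes on $\cT$ with $\E\, w_k(\mb D)\overline{w_k(\mb D')}=K_k(\mb D,\mb D')$. Let $\lambda_k$ have independent real and imaginary parts, uniform on $[1,2]$. For fixed $\mu>0$ and $\varsigma=L^{1/3}$, set
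\[
\mathcal Z_t=\sum_{\mb D\in\cT}\exp\Big(-\mu E_t(\mb D)+\varsigma\sum_k2^{1-k}\re\big(\lambda_kw_k(\mb D)\big)\Big),\qquad f(t)=-\frac1\mu\E\log\mathcal Z_t .
\]
By Jensen's inequality, the $w_k$ change $f$ by $O(\varsigma^2/\mu)$. Hence $|f(t)-\E\min E_t|=O(L/\mu)$.

Let $\langle\cdot\rangle$ denote the average over independent draws $\mb D,\mb D',\ldots$ from the Gibbs measure defined by $\mathcal Z_t$. Let $\mb U,\mb U'$ be the corresponding maximizers in $\mathcal N$. The rows of the two arguments of $\mathcal N$ have cross-covariance $t\mb O+(1-t)\mb Q$. The two terms containing $\mb H$ have covariance $2(1-t)L\re\tr(\mb V^2\mb O)$. Gaussian integration by parts gives
\begin{equation}\label{eq.deriv}
f'(t)=\mu L\,\E\Big\langle\re\tr\big[(\mb Q-\mb O)(\mb V^2-\mb U'^H\mb U/L)\big]\Big\rangle .
\end{equation}
Second derivatives of $\mathcal N$ do not appear, because $\mb O=\mb Q$ when $\mb D=\mb D'$. The formula therefore holds for the Lipschitz function $\mathcal N$ by mollification. The Hermitian parts of the two factors in \eqref{eq.deriv} are $(\mb D-\mb D')^H(\mb D-\mb D')/2L$ and $(\mb U-\mb U')^H(\mb U-\mb U')/2L$. Both are positive semidefinite, so
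\[
f'(t)\ge-O(\mu L)\,\E\langle\|\mb O-\mb O^H\|\rangle .
\]
We show next that the last expectation tends to zero uniformly in $(t,\cT,e)$. Letting $L\to\infty$ and then $\mu\to\infty$ gives \eqref{eq.goal}.

\emph{Step 2: Ghirlanda--Guerra identities.} This step is standard \cite[Ch.~3]{PanchenkoBook}. Here $\E$ is taken with the $\lambda_k$ fixed. For a bounded function $\phi$ of draws $\mb D^1,\ldots,\mb D^n$, integration by parts gives
\begin{equation}\label{eq.ibp}
\E\langle\phi\,w_k(\mb D^1)\rangle=2^{-k}\varsigma\bar\lambda_k\,\E\Big\langle\phi\Big(1+\sum_{l=2}^nK_k^{1l}-nK_k^{1,n+1}\Big)\Big\rangle ,
\end{equation}
where $K_k^{ll'}=K_k(\mb D^l,\mb D^{l'})$. Fix $k$, and view $z=\log\mathcal Z_t$ as a convex function of $\re\lambda_k\in[0,3]$. Then $z'=2^{1-k}\varsigma\langle\re w_k\rangle$, and $|\E z'|=O(\varsigma^2)$ by \eqref{eq.ibp}. Integrating $\E z''$ shows that the Gibbs variance of $\re w_k$ is $O(1)$ on average. Gaussian concentration gives $\E|z-\E z|=O(\sqrt L)$. Comparing $z'$ with difference quotients of step $y=L^{1/4}/\varsigma$ then gives
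\[
\int_1^2\E|z'-\E z'|=O(\sqrt L/y+\varsigma^2y)=O(\varsigma L^{1/4}).
\]
The imaginary part is treated in the same way. On average over the $\lambda$'s, we obtain
\begin{equation}\label{eq.wconc}
\E\big\langle|w_k-\E\langle w_k\rangle|\big\rangle=O(L^{1/4})=o(\varsigma).
\end{equation}

\emph{Step 3: The overlap is Hermitian.} Suppose that the average of $\E\langle|\im o_{\mb v}|\rangle$ stays bounded away from zero along some sequence. By Markov's inequality, we can fix the $\lambda$'s along it so that this persists and the left side of \eqref{eq.wconc} is $o(\varsigma)$ for every $k$. Pass to a subsequential limit in law of the array $o^{ll'}=o_{\mb v}(\mb D^l,\mb D^{l'})$. The limit is exchangeable, and $o^{l'l}=\overline{o^{ll'}}$. Compare \eqref{eq.ibp} with its case $n=1$, $\phi=1$. Since the kernels include all monomials, the conditional law of $o^{1,n+1}$ given $(o^{ll'})_{l,l'\le n}$ is
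\[
\frac1n\operatorname{Law}(o^{12})+\frac1n\sum_{l=2}^n\delta_{o^{1l}} .
\]
By assumption and symmetry, $p_0=\Prob(\im o^{12}>0)>0$. Hence
\[
\Prob\big(\im o^{1l}>0\text{ for all }2\le l\le n\big)=\prod_{j=1}^{n-1}\frac{p_0+j-1}{j},
\]
which is of order $n^{p_0-1}$. But $\im o^{ll'}$ is antisymmetric, so at most one of $n$ indices can have this property. By exchangeability, the probability is at most $1/n$. This is a contradiction for large $n$.
\end{IEEEproof}

\subsection{A Lower Bound on the Objective}\label{app.lower}

Fix $\varphi$ as in Theorem~\ref{th.main} with $|\varphi|\le1$, and fix $\zeta\in[-1,1]$ and $s\in[0,1]$. With $\hat{\mb X}=\hat{\mb X}(\bg)$, let
\[
\mb Q(\bg)=\mb I+\frac1L(\hat{\mb X}-\mb X)^H(\hat{\mb X}-\mb X),\qquad
\Xi(\bg)=\frac1L\sum_n\varphi(\gamma_n^0,\gamma_n)+\frac\zeta M\tr\mb Q(\bg).
\]
Let $\Phi_s(\tau,q)$ be the right side of \eqref{eq.P} at $\theta=\theta(\tau,q)$, with $s\varphi(\gamma^0,\gamma)$ added inside the minimum and $s\zeta q$ added outside. Thus $\Phi_0=\Phi$.

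\begin{proposition}\label{prop.lower}
For every sufficiently large $R$, chosen independently of $s$, and every $\eps>0$, w.h.p.\ every $\bg$ with $F(\bg)\le\Lambda+1$ satisfies
\[
F(\bg)+s\,\Xi(\bg)\ge\min_{[1,R]^2}\Phi_s-\eps .
\]
\end{proposition}

\begin{IEEEproof}
All statements hold w.h.p., simultaneously for these $\bg$.

\emph{Step 1: A priori bounds.} There is $\delta_0\in(0,1)$ such that $\|\mb S\mb v\|\ge\|\mb v\|/2$ for all $\delta_0L$-sparse $\mb v$ \cite[Ch.~9]{Foucart}, and $\mb S$ has bounded operator norm. Let $\mathcal I=\{n:\gamma_n>T_0\}$. Apply Lemma~\ref{lem.det} to $T_0\mb 1_{\mathcal I}\le\bg$ and use $c(\tau)\ge\log\tau-1$. This gives
\[
\min\{|\mathcal I|/L,1\}\log T_0\le\Lambda+3 .
\]
So $|\mathcal I|\le\delta_0L$ for a large constant $T_0$. Comparing with $\mb X'=\mb 0$ in \eqref{eq.ridge} gives $\|\hat{\mb X}_{\mathcal I^c}\|^2\le T_0\|\mb Y\|^2$ and $\|\mb S\hat{\mb X}\|\le2\|\mb Y\|$. The bound for sparse vectors then gives $\|\hat{\mb X}_{\mathcal I}\|=O(\sqrt L)$. Hence $\mb I\preceq\mb Q(\bg)\preceq R\mb I$ for a constant $R$.

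\emph{Step 2: Separation.} Fix $T$, and apply Lemma~\ref{lem.det} to $\min(\bg,T)\le\bg$. The minimizing $\tau$ has $c(\tau)\le\Lambda+2$, so it lies in $[1,R]$ with $R$ independent of $T$. Put
\[
\pi(\gamma^0,\gamma)=\log\big(1+\min(\gamma,T)/\tau\big)+s\varphi(\gamma^0,\gamma).
\]
By \eqref{eq.ridge},
\begin{equation}\label{eq.sep}
F+s\Xi\ge c(\tau)+\frac{s\zeta}M\tr\mb Q(\bg)+\frac1{LM}\Big\{\|\mb Y-\mb S\hat{\mb X}\|^2+\sum_n\Big[\frac{\|\hat{\mb x}_n\|^2}{\gamma_n}+M\pi(\gamma_n^0,\gamma_n)\Big]\Big\}-\eps .
\end{equation}
Round $(\tau,\mb Q(\bg))$ to a point $(\tau,\mb Q)$ of a finite $\eps$-net of its range. This costs $O(\eps)$, and it suffices to treat one point of the net.

\emph{Step 3: Comparison.} Let $\mb A=[\mb S,\mb W/\sqrt L]$, and let $\tilde{\mb D}$ be $\hat{\mb X}-\mb X$ stacked above $-\sqrt L\,\mb I$. Then $\mb Y-\mb S\hat{\mb X}=-\mb A\tilde{\mb D}$ and $\tilde{\mb D}^H\tilde{\mb D}=L\mb Q(\bg)$. The matrix
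\[
\mb D=\tilde{\mb D}(\tilde{\mb D}^H\tilde{\mb D}/L)^{-1/2}\mb Q^{1/2}
\]
satisfies $\mb D^H\mb D=L\mb Q$ and $\|\mb D-\tilde{\mb D}\|=O(\eps\sqrt L)$. Let $\cT$ consist of all $\mb D$ obtained in this way from \emph{arbitrary} matrices $\hat{\mb X}$ with $\|\tilde{\mb D}^H\tilde{\mb D}/L-\mb Q\|\le\eps$. Let $e(\mb D)$ be the infimum of the sum in \eqref{eq.sep} over all $\bg$ and all such $\hat{\mb X}$ that give $\mb D$. The pair $(\cT,e)$ depends only on $(\bg^0,\mb X)$, so Lemma~\ref{lem.comp} applies conditionally on them.

Let $q_1,\ldots,q_M$ be the eigenvalues of $\mb Q$. Let $\bTh$ have the same eigenvectors and eigenvalues $\theta_m=\theta(\tau,q_m)$, and choose $\mb V=\bTh^{-1}\mb Q^{1/2}$. In the infimum on the right side of the lemma, replace $\mb D$ by $\tilde{\mb D}$ and drop its last $M$ rows, at an expected cost of $O(\eps L)$. The remaining rows $\mb d_n=\hat{\mb x}_n-\mb x_n$ satisfy
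\[
\sum_n\mb d_n\bTh^{-1}\mb d_n^H=L\tr\big(\bTh^{-1}(\mb Q-\mb I)\big)+O(\eps L).
\]
Add and subtract this sum, and then drop the constraint on $\hat{\mb X}$. The problem separates over $n$. With $\mb r_n=\mb x_n+\mb h_n\mb Q^{1/2}$,
\[
\min_{\hat{\mb x}_n}\Big\{\frac{\|\hat{\mb x}_n\|^2}\gamma+\mb d_n\bTh^{-1}\mb d_n^H-2\re\,\mb d_n\mb V\mb h_n^H\Big\}
=\mb r_n(\gamma\mb I+\bTh)^{-1}\mb r_n^H-\mb h_n\mb Q\bTh^{-1}\mb h_n^H .
\]
In the eigenbasis of $\mb Q$, the coordinates of $\mb r_n$ have squared moduli $(\gamma_n^0+q_m)E_m$, with i.i.d.\ unit exponentials $E_m$. The law of large numbers now gives
\begin{multline}\label{eq.matrixbound}
F+s\Xi\ge c(\tau)+\frac1M\sum_m\Big[s\zeta q_m+\frac{(1-\beta)q_m+1}{\theta_m}-\frac{q_m}{\theta_m^2}\Big]\\
+\beta\,\E\inf_{\gamma\ge0}\Big\{\frac1M\sum_m\frac{(\gamma^0+q_m)E_m}{\gamma+\theta_m}+\pi(\gamma^0,\gamma)\Big\}-O(\eps).
\end{multline}

\emph{Step 4: Reduction to a scalar.} Write $E_m=MGu_m$. The vector $(u_m)$ is uniform on the probability simplex and independent of $G$. The last infimum equals
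\[
\inf_\gamma\sum_mu_m\Big\{\frac{(\gamma^0+q_m)G}{\gamma+\theta_m}+\pi\Big\}\ \ge\ \sum_mu_m\inf_\gamma\Big\{\frac{(\gamma^0+q_m)G}{\gamma+\theta_m}+\pi\Big\}.
\]
Since $\E u_m=1/M$, the right side of \eqref{eq.matrixbound} is at least $M^{-1}\sum_m\Phi_{s,T}(\tau,q_m)-O(\eps)$. Here $\Phi_{s,T}$ is $\Phi_s$ with the logarithm truncated at $\gamma=T$. By comparison with $\gamma=0$, the truncation affects the inner infimum only if $\rho/\theta+2\ge\log(1+T/R)$, and then by at most $\rho/\theta+2$. So $\Phi_{s,T}\to\Phi_s$ uniformly on $[1,R]^2$ as $T\to\infty$.
\end{IEEEproof}

\subsection{An Upper Bound on the Objective}\label{app.upper}

We run \eqref{eq.amp} with one of two initializations. The first is $\mb X^{(0)}=\mb 0$, with $q_0=\Lambda$. The second, used only in the proof, is $\mb X^{(0)}=\eta(\mb X+\sqrt q\,\mb H')$ with an independent standard Gaussian $\mb H'$, and $q_0=q$.

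We use state evolution for matrix-valued AMP with Lipschitz denoisers \cite{JM,GB}, in the following form. For fixed $t$, the empirical laws of the rows of $(\mb X,\mb R^{(0)},\ldots,\mb R^{(t)})$ and of $(\mb Z^{(0)},\ldots,\mb Z^{(t)})$ converge in probability, in quadratic Wasserstein distance, to the laws of $(\mb x,\mb x+\mb z^0,\ldots,\mb x+\mb z^t)$ and $(\mb z^0,\ldots,\mb z^t)$. The $\mb z^i$ are jointly circular Gaussian and independent of $\mb x$, with
\[
\E[(\mb z^i)^H\mb z^j]=\mb I+\beta\,\E[(\mb x^i-\mb x)^H(\mb x^j-\mb x)],\qquad\mb x^{i+1}=\eta_i(\mb x+\mb z^i),
\]
where $\mb x^0$ is a row of the initialization. By invariance under unitary maps and conjugation, these covariances are real multiples of $\mb I$.

The cited theorems are stated for real matrices. To apply them, write
\[
\mb S\mb D=\big(\mb A_1\mb D+\mb A_2(\sqrt{-1}\,\mb D)\big)/\sqrt2
\]
with real Gaussian $\mb A_1,\mb A_2$, identify $\mathbb C^M$ with $\mathbb R^{2M}$, and use \cite{GB} for $[\mb A_1,\mb A_2]$ with a denoiser acting on pairs of rows. The mean Jacobian of $\eta_t$ is a multiple of the identity, which gives the scalar $\kappa_t$.

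\begin{proposition}\label{prop.upper}
Let $(\tau,q,\theta)$ solve \eqref{eq.state} with $\theta<2\tau$ and $\cA<1$, and suppose that $q_t\to q$. For every $\eps>0$ and every large fixed $t$, w.h.p.\ $F(\bg^{(t)})\le\cP(\tau,q,\theta)+\eps$.
\end{proposition}

\begin{IEEEproof}
If $\mb g,\mb g'$ are standard real Gaussian vectors with correlation $\varrho$, the Hermite expansion and $1-\varrho^j\le j(1-\varrho)$ give
\[
\E\|f(\mb g)-f(\mb g')\|^2\le2(1-\varrho)\E\|\nabla f(\mb g)\|^2 .
\]
Let $d_t=\E\|\mb z^{t+1}-\mb z^t\|^2/M=\beta\E\|\mb x^{t+1}-\mb x^t\|^2/M$. Apply the inequality conditionally on $\mb x$, using $q_t\to q$ and $\|\nabla\eta\|^2=(2M-1)a^2+b^2$. This gives $d_{t+1}\le\cA d_t+o(1)$, so $d_t\to0$.

By \eqref{eq.stein} and \eqref{eq.s2}, $\kappa_t\to1-1/\theta$. Since $\mb Y-\mb S\mb X^{(t+1)}=\mb Z^{(t+1)}-\kappa_t\mb Z^{(t)}$, we get
\[
\frac1{LM}\|\mb Y-\mb S\,\eta(\mb R^{(t)})\|^2\to\frac q{\theta^2}
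\]
as $L\to\infty$ and then $t\to\infty$. Next,
\[
\log\det\bSi_{\bg}\le\log\det\bSi_{\min(\bg,T)}+\sum_n(\gamma_n-T)_+\|\mb s_n\|^2 .
\]
For $\bg=\bg^{(t)}$, the last sum divided by $L$ is negligible as $T\to\infty$, because w.h.p.\ $\max_n\|\mb s_n\|^2\le2$. Use Lemma~\ref{lem.det} for the first term, and take $\mb X'=\eta(\mb R^{(t)})$ in \eqref{eq.ridge}. In the same iterated limit, $F(\bg^{(t)})$ is at most
\[
c(\tau)+\beta\E\log(1+\psi/\tau)+q/\theta^2+\beta\E[\rho\,a(1-a)]/\theta .
\]
By \eqref{eq.grad}, this expression equals $\cP+\theta\,\partial_\theta\cP=\cP$.
\end{IEEEproof}

\subsection{Proof of Theorem~\ref{th.main}}\label{app.main}

Since $F(\mb 0)\overset{P}{\to}\Lambda$, every asymptotic MLE has $F(\hat{\bg})\le\Lambda+1$ w.h.p. Proposition~\ref{prop.lower} with $s=0$ gives the first claim.

Now assume stability. With the second initialization, \eqref{eq.stein} and \eqref{eq.s3} give $q_t=q$ for all $t$. Proposition~\ref{prop.upper} then yields $\min F\overset{P}{\to}\min\Phi$.

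The state equations imply $\tau,q\ge1$, so we may take $R$ with $(\tau,q)\in[1,R]^2$. Let $(\tau_s,q_s)$ minimize $\Phi_s$ on this square, and let $\psi_s$ be a corresponding inner minimizer. Then
\[
\min_{[1,R]^2}\Phi_s\ge\min\Phi+s\big(\beta\E\varphi(\gamma^0,\psi_s)+\zeta q_s\big).
\]
As $s\downarrow0$, $\Phi_s\to\Phi$ uniformly. Uniqueness of the minimizers gives $(\tau_s,q_s)\to(\tau,q)$ and $\psi_s\to\psi$ almost surely. Proposition~\ref{prop.lower} with a small fixed $s>0$ therefore shows that, for every $\eps>0$, w.h.p.
\[
\Xi(\hat{\bg})\ge\beta\E\varphi(\gamma^0,\psi)+\zeta q-\eps .
\]
Replacing $(\varphi,\zeta)$ by $(-\varphi,-\zeta)$ gives the reverse inequality. The choices $\zeta=0$ and $\varphi=0$ give \eqref{eq.law} and \eqref{eq.mse}.

\subsection{Proof of Theorem~\ref{th.suff}}\label{app.suff}

We show that \emph{every} solution of \eqref{eq.state} has $\theta<2\tau$ and $\cA<1$, and is a strict local minimizer of $\Phi$. This suffices. Indeed, a coercive $C^1$ function on $\mathbb R^2$ with two strict local minimizers has a critical point that is not a local minimizer \cite[Th.~II.1.1]{Struwe}. By Lemma~\ref{lem.pot}, this applies to $\Phi$ in logarithmic coordinates.

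Assume \eqref{eq.cond}. Let $J=C_0\log(2\Lambda)$ with a large absolute constant $C_0$. Let $\eps$ be a small absolute constant, $\delta=\eps/J$, and $\cB=\{|G-1|>\delta\}$. All implied constants below are absolute and independent of $\eps$. If $C$ is large enough in terms of $\eps$, the Chernoff and Cauchy--Schwarz inequalities give
\begin{equation}\label{eq.xi}
\xi\triangleq(1+\beta)\,\E\big[(G+1/G)\mb 1_{\cB}\big]\le\delta/(3\Lambda).
\end{equation}
Fix a solution. Put
\[
\omega=\frac{\gamma^0}{\gamma^0+q},\qquad\chi=1-\beta\E[Ga^2],\qquad\Delta=\beta\E[(G-1)a].
\]
The state equations give $\tau,q,\theta\ge1$ and
\begin{gather}
\chi=1/\theta+\beta\E[Ga(1-a)],\qquad
\theta\chi=1+\beta\E[G\psi(1-a)^2],\qquad
q\chi=1+\beta\E[G\gamma^0(1-a)^2],\label{eq.chi}\\
\Delta=(1-\tau/\theta)\big(1/\tau+\beta\E[\ell(1-a)]\big).\label{eq.Delta}
\end{gather}
Since $a$ is nondecreasing in $G$, we have $\Delta\ge0$, and so $\theta\ge\tau$. Then \eqref{eq.foc} implies
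\begin{equation}\label{eq.sand}
\rho-\theta^2/\tau\le\psi\le(\rho-\theta)_+ .
\end{equation}

\emph{Step 1: $\theta\le3\Lambda$.} Take expectations in the identity in \eqref{eq.foc}, and use \eqref{eq.s1} and \eqref{eq.chi}:
\begin{equation}\label{eq.thbound}
\theta(1-1/\tau)\le\beta\E[\gamma^0Ga(1-a)]+q\chi=1+\beta\E[\gamma^0G(1-a)]\le\Lambda .
\end{equation}
Also $1/\tau-1/\theta\le\Delta\le\delta\beta\E a+\xi\le2\delta$, because $\beta\E a\le\beta\E\ell\le1$. Hence $\theta-1\le\Lambda+2\delta\theta$, so $\theta\le3\Lambda$. In particular $\xi\le\delta/\theta\le\delta\chi$. It follows that
\[
\chi_0\triangleq1/\theta+\beta\E[a(1-a)]=(1+O(\eps))\chi .
\]

\emph{Step 2: $\theta/\tau=1+O(\eps)$ and $\cA<1$.} Condition on $\gamma^0$, and consider two cases.
\begin{itemize}
\item If $\gamma^0+q\le J\theta$, then \eqref{eq.sand} gives $1-a\ge1/(2J)$ off $\cB$. So $(G-1)a\le2J\delta\,a(1-a)$ there.
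\item Otherwise $\rho\ge J\theta/2$ off $\cB$. In \eqref{eq.P}, every $\gamma\le\theta$ then costs at least $\rho/(2\theta)$. The choice $\gamma=\rho$ costs at most $1+\log(1+3\Lambda\rho/\theta)$, which is smaller if $C_0$ is large. Thus $a\ge1/2$ and $(1-G)(1-a)\le2\delta a(1-a)$ off $\cB$. The variables $(1-G)(1-a)$ and $(G-1)a$ have the same conditional mean.
\end{itemize}
Together these give $\Delta\le2\eps\beta\E[a(1-a)]+\xi\le3\eps\chi_0$. The second factor in \eqref{eq.Delta} is at least $\chi_0$, so $1-\tau/\theta\le3\eps$. In particular $\theta<2\tau$ and $a\le b\le3$. By \eqref{eq.stein}, $\Delta=\beta\E[b-a]/(2M)$. Therefore
\[
\cA=\beta\E a^2+\frac\beta{2M}\E[b^2-a^2]\le\beta\E[Ga^2]+4\Delta\le1-\chi+12\eps\chi_0<1 .
\]

\emph{Step 3: $q/\theta=1+O(\eps)$.} If $(1-\delta)q\ge\theta^2/\tau$, then \eqref{eq.sand} gives $\psi\ge(1-\delta)\gamma^0$ off $\cB$, and \eqref{eq.chi} gives $(1-\delta)q\chi\le\theta\chi+\Lambda\xi$. If $(1+\delta)q\le\theta$, then $\psi\le(1+\delta)\gamma^0$ off $\cB$. Since $\psi(1-a)^2\le\theta$, we get $\theta\chi\le(1+\delta)q\chi+\theta\xi$. Both inequalities prove the claim, because $\theta\chi\ge1$ and $\Lambda\xi,\theta\xi\le\eps$. In the remaining case the claim follows from Step 2. Now \eqref{eq.sand} gives, for every value $\gamma^0\ge0$,
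\begin{equation}\label{eq.aomega}
1-a=(1+O(\eps))(1-\omega)\quad\text{off }\cB .
\end{equation}

\emph{Step 4: Second derivative.} Near the solution, $\psi$ is locally Lipschitz in the parameters and smooth away from the null set $\{\rho=\theta^2/\tau\}$. So $\cP$ is $C^2$ there. Differentiate \eqref{eq.grad}, and use \eqref{eq.foc} and $\nabla\cP=\mb 0$. The second derivative of $\cP$ in the direction $(\tau u_1,qu_2,\theta u_3)$ is
\begin{multline}\label{eq.hess}
\chi_1u_1^2+2\frac q\theta\chi\,u_2u_3-2\chi_2u_3^2\\
-\beta\,\E\Big[\mb 1\{\psi>0\}\frac{\psi+\theta}{\psi+2\tau-\theta}\big(2u_3(1-a)-u_1(1-\ell)-u_2(1-\omega)\big)^2\Big],
\end{multline}
where
\[
\chi_1=1/\tau+\beta\E[\ell(1-\ell)],\qquad\chi_2=q/\theta^2+\beta\E[\ell(1-a)].
\]
The first line of \eqref{eq.hess} is the derivative with $\psi$ held fixed. The second accounts for the change of $\psi$.

Take $u_3=(u_1+u_2)/2$ and $u_1^2+u_2^2=1$. By Steps 2 and 3, $\chi_1$ and $\chi_2$ equal $(1+O(\eps))\chi$. So the first line is $\chi(1/2+O(\eps))$. The square in the second line becomes $(u_1(\ell-a)+u_2(\omega-a))^2$, and its weight is at most $2$. We have $\ell-a=O(\eps)a(1-a)$. Off $\cB$, \eqref{eq.aomega} gives
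\[
(\omega-a)^2\le O(\eps)(1-a)(a+\omega)\le O(\eps)\big(a(1-a)+G\gamma^0(1-a)^2/q\big).
\]
By \eqref{eq.chi} and $\xi\le\delta\chi$, the second line is $O(\eps\chi)$. Thus \eqref{eq.hess} is positive. So the solution is a strict local minimizer of $\cP$ on the plane spanned by these directions. Since $\Phi\ge\cP$, with equality at the solution, it is a strict local minimizer of $\Phi$.

Finally, let $\beta\le\beta_0$ and $M\ge1$. The identities \eqref{eq.chi} still hold. The state equations show that $\tau,\theta,\chi$ are $1+O(\beta)$. The same holds for $q$, because $G\gamma^0(1-a)^2\le\theta^2/\tau$ by \eqref{eq.foc}. Hence $\theta<2\tau$ and $\cA=O(\beta)$, and \eqref{eq.hess} equals $1/2+O(\beta)$ in the same directions.

\subsection{Proof of Theorem~\ref{th.opt}}\label{app.opt}

We keep the notation of Appendix~\ref{app.suff}. Equation \eqref{eq.s3} can be written as
\begin{equation}\label{eq.excess}
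1-1/q-\beta\E\omega=\beta\E[\rho(a-\omega)^2]/q .
\end{equation}
The left side increases with $q$ and vanishes at $\tau^0$. Hence $q\ge\tau^0$, and the left side is at least $1/\tau^0-1/q$.

\emph{Part 1.} For large $M$, \eqref{eq.cond} holds, and $\tau,q,\theta,1/\chi$ are bounded. Since $\Delta=\beta\E[b-a]/(2M)$, \eqref{eq.Delta} gives $\theta-\tau=O(1/M)$. By \eqref{eq.sand},
\[
\psi=(\gamma^0+q-\theta)_++O(|G-1|+1/M).
\]
By \eqref{eq.chi}, $(q-\theta)\chi=\beta\E[G(\gamma^0-\psi)(1-a)^2]$. The quantity $\gamma^0-(\gamma^0+q-\theta)_+$ is zero or has the sign opposite to $q-\theta$. Therefore $|q-\theta|=O(M^{-1/2})$, and $|a-\omega|=O(|G-1|+M^{-1/2})$. The right side of \eqref{eq.excess} is then $O(1/M)$.

\emph{Part 2.} In the channel \eqref{eq.scalar}, let $e_M(q)$ be the least value of $P_{FA}+P_{MD}$. It is attained by comparing $\rho$ with
\[
\rho_*(q)=q(1+q/g)\log(1+g/q)\in(q,q+g).
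\]
By \eqref{eq.genie}, every detector has limiting error at least $e_M(\tau^0)$. By the proof of part 1, $\theta^2/\tau\to\tau^0<\rho_*(\tau^0)$. So for large $M$ some $l_{th}>0$ gives $\rho_{th}=\rho_*(q_M)$, and the MLE attains $e_M(q_M)$.

By Stirling's formula, the tail of $G$ beyond $x\ne1$ is within constant factors of $M^{-1/2}e^{-M(x-1-\log x)}$. This holds for all $M\ge1$, locally uniformly in $x$. At $\rho_*$ the two exponents agree. Hence $e_M(q)$ is within constant factors of $M^{-1/2}e^{-MI(q)}$, where $I$ is smooth and positive. By part 1, $MI(q_M)=MI(\tau^0)+O(1)$. For all large $k$ and all $M\ge1$, it follows that
\[
e_{M+k}(q_{M+k})\le C'e^{-kI(\tau^0)}\,e_M(\tau^0),
\]
with $C'$ independent of $k$ and $M$. Choose $k$ so that the factor is at most one.

\emph{Part 3.} Here $\Lambda=1+c_0g\sqrt M$, so the estimates of Appendix~\ref{app.suff} hold with $\eps\to0$. By \eqref{eq.thbound}, $q\le(1+o(1))\Lambda$. By \eqref{eq.TH}, $q\ge\tau^0\ge(\beta p-1)g$. Thus $\sqrt Mg/q$ and $\sqrt Mg/\tau^0$ both tend to $1/c_0$. Set $\rho_{th}=q(1+\mathsf Q^{-1}(\alpha)/\sqrt M)$. The central limit theorem for $G$ gives the stated limits, and the Neyman--Pearson lemma applied to \eqref{eq.genie} gives the converse.

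It remains to check that $\rho_{th}>\theta^2/\tau$. By \eqref{eq.s1}, $\sqrt M\,\E\ell\to p/c_0>0$. The Lipschitz bound on $\psi$ gives $\ell\le2(\rho-\theta^2/\tau)_+/\tau$. Hence $\sqrt M(\theta^2/(\tau q)-1)$ is bounded above, and the threshold is admissible for all small $\alpha$.

\subsection{Proof of Theorem~\ref{th.amp}}\label{app.amp}

By Theorems~\ref{th.main} and~\ref{th.suff} and Proposition~\ref{prop.upper}, it suffices to show that $q_t\to q$. For $z\ge0$, let
\[
m(z)=\E\big[G\big(a^2+z(1-a)^2\big)\big]\ge\frac z{1+z},
\]
where $a$ is evaluated at $\rho=q(1+z)G$. By \eqref{eq.stein} and scaling, \eqref{eq.se} reads $q_{t+1}=\Psi(q_t)$, where $\Psi(y)=1+\beta y\,\E\,m(\gamma^0/y)$ and $\Psi(q)=q$. With $\omega=z/(1+z)$, the relation $2\rho\,da/d\rho=b-a$ gives
\[
m'(z)=\E\big[G(1-a)^2+G(a-\omega)(b-a)\big],
\]
where
\[
0\le b-a\le2(1-a)\frac{\psi+\tau}{\psi+2\tau-\theta}\le3(1-a).
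\]
Off $\cB$, the integrand is $(1+O(\eps))(1-\omega)^2$ by \eqref{eq.aomega}. On $\cB$, \eqref{eq.foc} gives $1-a\le\theta^2/(\tau\rho)\le2(1-\omega)/G$, so the integrand is $O(G+1/G)(1-\omega)^2$. By \eqref{eq.xi}, $m'(z)=(1+O(\eps))/(1+z)^2$. Hence $0\le zm'(z)\le\frac32m(z)$, and with $z=\gamma^0/y$,
\[
\frac{y\Psi'(y)}{\Psi(y)}=\frac{\beta y\,\E[m(z)-zm'(z)]}{1+\beta y\,\E\,m(z)}\in\Big[-\frac12,\,1\Big).
\]
Thus $u\mapsto\log\Psi(e^u)$ is a contraction on every compact interval centered at its fixed point $\log q$. This gives $q_t\to q$.

\end{document}
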